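\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathcal{Z}_0}
\newcommand{\Exh}{\mathrm{Exh}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\title{Tukey order among density-like ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that there is no Tukey largest density-like ideal, which settles a problem from Solecki's survey of analytic directed orders. In fact, an analytic P-ideal lying above all density-like ideals is Tukey equivalent to the summable ideal $l_1$. We exhibit a density-like ideal strictly above the ideal of density zero sets. We prove that the analytic P-ideals strictly below $l_1$ have a cofinal chain of type $\omega_1$, while the density-like ideals have no $\mathbf{\Sigma}^1_2$ cofinal family. The proofs use flatness along the branches of a tree and a description of Tukey reducibility in terms of finite sets.
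\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the upper part of the {\bf Tukey order} on analytic P-ideals; the background can be found in \cite{Fr, LV, survey, ST04, ST11}. Our ideals live on countable sets, contain all finite sets, and are ordered by inclusion. So a subfamily of an ideal is bounded exactly when its union is in the ideal. A function $f\colon\I\to\J$ is a {\bf Tukey map} if preimages of bounded families are bounded. We write $\I\leq_T\J$ if such a map exists, and we use $\equiv_T$ and $<_T$ accordingly.

A {\bf submeasure} is a monotone, subadditive function $\varphi\colon\mathcal P(\omega)\to[0,\infty]$ with $\varphi(\emptyset)=0$. It is {\bf lower semicontinuous} ({\bf lsc}) if $\varphi(x)=\sup_n\varphi(x\cap n)$ for all $x$. Solecki \cite{So99} proved that the analytic P-ideals are exactly the ideals
\[
\Exh(\varphi)=\{x\subseteq\omega\colon \lim_n\varphi(x\setminus n)=0\}
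\]
with $\varphi$ a lsc submeasure. The summable ideal $l_1$ and the density zero ideal $\Z$ are given, respectively, by
\[
x\mapsto\sum_{n\in x}\frac1{n+1}\quad\text{and}\quad x\mapsto\sup_k\frac{|x\cap[2^k-1,2^{k+1}-1)|}{2^k}.
\]
Every analytic P-ideal is Tukey reducible to $l_1$; see \cite{LV, To}.

Following \cite{ST04}, we call $\Exh(\varphi)$ {\bf density-like} if for each $\eps>0$ there is $\delta>0$ such that every sequence $(x_m)$ in $\Exh(\varphi)$ with $\varphi(x_m)\leq\delta$ has an infinite subsequence whose union has submeasure at most $\eps$. This does not depend on the choice of $\varphi$. The ideal $\Z$ is density-like and $l_1$ is not. The density-like ideals form an initial part of the Tukey order on analytic P-ideals \cite{ST11}, and $\mathcal P(\omega)/\Fin$ embeds into that part \cite{LV}.

In \cite[Section~3]{survey}, density-like ideals are presented as the counterpart of $G_\delta$ ideals of compact sets with property $(*)$. The latter class has a largest element, the nowhere dense ideal \cite{So11}. The survey leaves open whether there is a largest density-like ideal.

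We show that there is none. Theorem~\ref{T:dich} says more: $l_1$ is the least upper bound of the density-like ideals among analytic P-ideals. It follows that no class of ideals of a fixed Solecki--Todorcevic height has a maximal element, apart from the class of $l_1$. Next, in Theorem~\ref{T:Z}, we give a concrete density-like ideal that is strictly above $\Z$ and is not reducible to any generalized density ideal. The closest earlier examples are those of Kwela and Leonetti \cite{KL}, who answered a question from \cite{BFP} by finding density-like ideals that are not generalized density ideals. Our example separates the two classes even up to Tukey equivalence. Finally, we look at what can replace a largest element. The analytic P-ideals strictly below $l_1$ have a cofinal chain of type $\omega_1$ (Theorem~\ref{T:chain}). By contrast, being density-like is a complete $\mathbf{\Pi}^1_2$ property, and no $\mathbf{\Sigma}^1_2$ family is cofinal among density-like ideals (Theorem~\ref{T:pi}).

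Density-likeness has an analogue in the work of He, Hru\v{s}\'ak, Rojas-Rebolledo, and Solecki \cite{HHRS} on flat $F_\sigma$ ideals. There the Tukey type is read off from the behavior of unions of small sets lying far out. When such unions are under control, counting traces on finite windows gives a reduction to $\Z$; when they are not, the ideal has the top type. We impose a form of flatness only along the branches of a tree, and we count traces to pass from the branches to the whole tree. Whether the resulting ideal is density-like or of the top type then depends on well-foundedness. We exploit this by a boundedness argument of the kind Bourgain \cite{Bo} used for universal Banach spaces.

\section{Tukey reductions and finite sets}

We first describe Tukey reducibility between analytic P-ideals in terms of finite sets. Let $\SM$ consist of the lsc submeasures $\varphi$ with $0<\varphi(\{n\})<\infty$ for all $n$. Restricting submeasures to the family $\Fin$ of finite sets makes $\SM$ a $G_\delta$ subset of $\mathbb R^{\Fin}$, so a Polish space. Each analytic P-ideal is $\Exh(\varphi)$ for some $\varphi\in\SM$, and then $\varphi(x\triangle y)$ is a complete separable metric on it \cite{So99}. We use two simple facts about $\varphi\in\SM$ without mention:
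\begin{enumerate}
\item[---] if $x_k\in\Exh(\varphi)$ and $\sum_k\varphi(x_k)<\infty$, then $\bigcup_kx_k\in\Exh(\varphi)$;
\item[---] sets of sufficiently small submeasure miss any given finite set.
\end{enumerate}
For $i\geq1$, let $d_i\subseteq i$ be the set of positions of the digit $1$ in the binary expansion of $i$. This lists each nonempty $a\in\Fin$ once, and we write $\#a$ for its index.

For $\varphi,\psi\in\SM$, write $\varphi\preceq\psi$ if there is $h\colon\Fin\to\Fin$ such that
\begin{enumerate}
\item[(a)] for each $\eps>0$ there is $\delta>0$ such that $\varphi(a)<\delta$ implies $\psi(h(a))<\eps$;
\item[(b)] for each $\eps>0$ there is $\delta>0$ such that, for each finite $\mathcal A\subseteq\Fin$,
\[
\Big(\forall a\in\mathcal A\ \varphi(a)<\delta\ \text{ and }\ \psi\big(\bigcup_{a\in\mathcal A}h(a)\big)<\delta\Big)\Rightarrow\varphi\big(\bigcup\mathcal A\big)<\eps.
\]
\end{enumerate}
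When defining such an $h$, we always put $h(\emptyset)=\emptyset$. Conditions (a) and (b) are Borel in $(\varphi,\psi,h)$, so $\preceq$ is an analytic relation on $\SM$.

By \cite{ST04}, a Tukey reduction between analytic basic orders can be chosen measurable with respect to the $\sigma$-algebra generated by analytic sets. For P-ideals, the next theorem improves this to Borel.

\begin{theorem}\label{T:crit}
Let $\varphi,\psi\in\SM$, $\I=\Exh(\varphi)$, and $\J=\Exh(\psi)$.
\begin{enumerate}
\item[(i)] If $\I\leq_T\J$, then $\varphi\preceq\psi$.
\item[(ii)] If $\varphi\preceq\psi$ and $\J$ is not countably generated, then there is a Borel Tukey map from $\I$ to $\J$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $f\colon\I\to\J$ be Tukey. We begin with the category argument familiar from Blumberg's theorem. For $k\in\omega$ and $b\in\Fin$, let
\[
E_{k,b}=\{x\in\I\colon\psi(f(x)\setminus b)<2^{-k}\}.
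\]
The boundary of $\overline{E_{k,b}}$ is nowhere dense in the metric space $\I$. Pick $x_*\in\I$ outside all these boundaries, and put $z=f(x_*)$. For each $k$, there is a finite $b\subseteq z$ with $x_*\in E_{k,b}$. This $E_{k,b}$ is dense in an open ball about $x_*$, of radius $\delta_k$ say, and we may assume that $\delta_k$ decreases to $0$. If $a\in\Fin$ and $\varphi(a)<\delta_k$, then the open set $\{x\in\I\colon a\subseteq x\}$ meets this ball, at $x_*\cup a$. So some $x\in\I$ has $a\subseteq x$ and $\psi(f(x)\setminus z)<2^{-k}$.

For nonempty $a\in\Fin$, let $x_a$ be such an $x$ for the largest $k$ with $\varphi(a)<\delta_k$; if there is no such $k$, let $x_a=a$. Choose a finite set $h(a)\subseteq f(x_a)\setminus z$ with
\[
\psi\big(f(x_a)\setminus(z\cup h(a))\big)<2^{-\#a}.
\]
Condition (a) is clear. Suppose (b) fails for $\eps$. Then, for each $k$, there is a finite family $\mathcal A_k$ of nonempty finite sets such that $\min a>k$ and $\#a>k$ for all $a\in\mathcal A_k$, and
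\[
\psi\big(\bigcup_{a\in\mathcal A_k}h(a)\big)<2^{-k},\qquad\varphi\big(\bigcup\mathcal A_k\big)\geq\eps.
\]
The set $z_k=\bigcup_{a\in\mathcal A_k}f(x_a)\setminus z$ is in $\J$, and $\psi(z_k)<2^{-k+1}$. Hence $z\cup\bigcup_kz_k\in\J$. As $f$ is Tukey, the union $x$ of all $x_a$ with $a\in\bigcup_k\mathcal A_k$ is in $\I$. But $\varphi(x\setminus k)\geq\eps$ for every $k$, a contradiction.

(ii) We claim that for each $k$ there is $\eta>0$ and there are finite sets $e^k_m\subseteq\omega\setminus m$, $m\in\omega$, with $\eta\leq\psi(e^k_m)<2^{-k}$. Suppose this fails for $k$, and let $D=\{n\colon\psi(\{n\})<2^{-k-1}\}$. Given $0<\eta<2^{-k-1}$, there is $m$ such that no finite $e\subseteq\omega\setminus m$ has $\eta\leq\psi(e)<2^{-k}$. By induction on $|e|$, all finite $e\subseteq D\setminus m$ have $\psi(e)<\eta$. Thus $D\in\J$. Members of $\J$ have only finitely many points outside $D$, so $\J$ is countably generated. This proves the claim. Note that, for fixed $k$, a member of $\J$ includes $e^k_m$ for only finitely many $m$.

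Let $h$ witness $\varphi\preceq\psi$. Pick $0<\delta_k\leq2^{-k}$ such that $\varphi(a)<\delta_k$ implies $\psi(h(a))<2^{-k}$. For $x\in\I$, let $n_0(x)=0$, and for $k\geq1$ let $n_k(x)$ be the least $n>n_{k-1}(x)$ with $\varphi(x\setminus n)<\delta_k$. Put
\[
x^k=x\cap[n_k(x),n_{k+1}(x))\quad\text{and}\quad f(x)=\bigcup_{k\geq1}\big(h(x^k)\cup e^k_{n_k(x)}\big).
\]
Then $f\colon\I\to\J$ is Borel. Fix $z\in\J$ and let $\mathcal X=\{x\in\I\colon f(x)\subseteq z\}$. Each function $n_k$ is bounded on $\mathcal X$, say by $m_k$. Given $\eps$, take $\delta$ as in (b) and $N$ with $\psi(z\setminus N)<\delta$. Choose $j\geq1$ with $2^{-j}<\delta$ and $2^{-j}<\psi(\{i\})$ for all $i<N$. For $x\in\mathcal X$ and $k\geq j$, we have $\varphi(x^k)<\delta$ and $h(x^k)\subseteq z\setminus N$. By (b) and semicontinuity, the union of all these $x^k$ has submeasure at most $\eps$. This union includes $(\bigcup\mathcal X)\setminus m_j$. Hence $\bigcup\mathcal X\in\I$.
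\end{proof}

We now introduce subsequence versions of the conditions studied in \cite{HHRS}. For $1\leq l\leq\omega$, say that $\varphi$ satisfies
\[
\delta\to_l\eps
\]
if every sequence of finite sets of submeasure at most $\delta$ has an infinite subsequence in which each union of at most $l$ terms has submeasure at most $\eps$. Members of $\Exh(\varphi)$ can be replaced by finite subsets with summably small errors. So $\Exh(\varphi)$ is density-like if and only if for each $\eps$ there is $\delta$ with $\delta\to_\omega\eps$; in this case we also call $\varphi$ density-like. We call $\varphi$ {\bf sequentially gradual} if for each $\eps$ there is $\delta$ such that $\delta\to_l\eps$ for all finite $l$.

By Ramsey's theorem, for finite $l$, the relation $\delta\to_l\eps$ fails exactly when there is a sequence of finite sets of submeasure at most $\delta$ in which any $l$ terms have union of submeasure greater than $\eps$. In particular, for finite $l$, the relation is coanalytic in $(\varphi,\delta,\eps)$.

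The direct sum $\Exh(\varphi)\oplus\Exh(\psi)$ is given by the maximum of $\varphi$ and $\psi$ on two disjoint copies of $\omega$. It is Tukey above both summands. Passing to subsequences twice shows that both properties above are preserved by direct sums.

The following lemma is essentially due to Solecki and Todorcevic \cite{ST11}, \cite[Section~4]{survey}, and its second part rests on ideas of Fremlin \cite{Fr}. We derive the form we need from Theorem~\ref{T:crit}.

\begin{lemma}\label{L:top}
Let $\varphi,\psi\in\SM$.
\begin{enumerate}
\item[(i)] If $\varphi\preceq\psi$ and $\psi$ is density-like, or sequentially gradual, then so is $\varphi$.
\item[(ii)] $\Exh(\psi)\equiv_Tl_1$ if and only if $\psi$ is not sequentially gradual.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $\eps$, take $\delta$ as in (b). Suppose $\psi$ satisfies $\delta'\to_l\delta/2$. By (a), there is $\delta''<\delta$, depending on $\delta'$ but not on $l$, such that $\varphi(a)\leq\delta''$ implies $\psi(h(a))\leq\delta'$. Then $\varphi$ satisfies $\delta''\to_l\eps$.

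(ii) The submeasure of $l_1$ is not sequentially gradual, as is shown by disjoint finite sets with measures between $\delta/2$ and $\delta$. With (i) and Theorem~\ref{T:crit}(i), this gives the direction from left to right.

Assume $\psi$ is not sequentially gradual. There are $\eps>0$, positive integers $l(0)<l(1)<\cdots$, and finite sets $e^k_m$ with $\psi(e^k_m)\leq2^{-k}$, such that for each $k$ any $l(k)$ terms of $(e^k_m)_m$ have union of submeasure greater than $\eps$. Let $\varphi$ be the submeasure of $l_1$. For nonempty $a\in\Fin$, put $h(a)=e^{k(a)}_{\#a}$, where $k(a)$ is the largest $k$ with $\varphi(a)<2^{-k}/l(k)$; put $h(a)=\emptyset$ if there is no such $k$. Then (a) holds. Suppose $\varphi(a)<2^{-j}/l(j)$ for all $a\in\mathcal A$, and $\psi(\bigcup_{a\in\mathcal A}h(a))<\eps$. Each value $k\geq j$ is taken by $k(a)$ fewer than $l(k)$ times on $\mathcal A$, so $\varphi(\bigcup\mathcal A)\leq\sum_{k\geq j}2^{-k}$. Thus (b) holds and $\varphi\preceq\psi$.

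Countably generated ideals are Tukey below $\Z$, so they are density-like by (i) and Theorem~\ref{T:crit}(i). Hence $\Exh(\psi)$ is not countably generated, and Theorem~\ref{T:crit}(ii) applies.
\end{proof}

\section{Flatness along branches}

In this section we give the construction from which all our ideals are obtained. Let $X$ be the set of nonempty finite subsets of $\omega$. We write $s\sqsubseteq y$ if $s$ is an initial segment of $y\subseteq\omega$, and {\bf chain} always refers to $\sqsubseteq$. Let $y|i$ consist of the first $i$ elements of $y$, and let
\[
\ang y=\{s\in X\colon s\sqsubseteq y\}.
\]
For $A\subseteq X$ and $\tau\in\omega$, the {\bf traces} of $A$ at $\tau$ and the {\bf width} of $A$ are
\[
A[\tau]=\{s\cap\tau\colon s\in A,\ \max s\geq\tau\}\quad\text{and}\quad w(A)=\sup_\tau|A[\tau]|.
\]
The width is a lsc submeasure on $X$, equal to $1$ on singletons.

A lsc submeasure $\nu$ on $X$ is a {\bf chain submeasure} if it is finite on finite sets and $\nu(A)$ is always the supremum of $\nu(C)$ over finite chains $C\subseteq A$. For $1\leq l\leq\omega$, we say that $\nu$ is {\bf $l$-flat along $y$} if, for each $r>0$, every sequence of pairwise disjoint finite subsets of $\ang y$ with $\nu\leq r$ has an infinite subsequence in which each union of at most $l$ terms has $\nu\leq2r$. For finite $y$, this holds trivially.

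Given a sequence $\bar\nu=(\nu_n)$ of chain submeasures, define, for $A\subseteq\omega\times X$,
\[
\varphi_{\bar\nu}(A)=\sup_n\frac{\max\big(w(A(n)),\,\nu_n(A(n))\big)}{n+1},
\]
where $A(n)=\{s\colon(n,s)\in A\}$. After identifying $\omega\times X$ with $\omega$, we have $\varphi_{\bar\nu}\in\SM$.

\begin{lemma}\label{L:flat}
Let $1\leq l\leq\omega$. If each $\nu_n$ is $l$-flat along each $y$, then $\varphi_{\bar\nu}$ satisfies $\delta\to_l5\delta$ for all $\delta>0$.
\end{lemma}

\begin{proof}
Consider a sequence of finite sets of submeasure at most $\delta$. We may assume that it converges pointwise, and its limit has submeasure at most $\delta$. Remove the limit from each term and pass to a subsequence to get pairwise disjoint sets $F_m$. It suffices to obtain the bound $4\delta$ for these. Put $r_n=\delta(n+1)$.

By passing to a further subsequence, assume that, for all $n$ and $\tau$, the set $\{s\cap\tau\colon s\in F_m(n)\}$ has a constant value $R_{n,\tau}$ for large $m$. By disjointness, for large $m$ all $s\in F_m(n)$ have $\max s\geq\tau$. Hence $|R_{n,\tau}|\leq r_n$. Also $R_{n,\tau}=\{u\cap\tau\colon u\in R_{n,\tau+1}\}$. It follows that
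\[
Y_n=\{y\subseteq\omega\colon\forall\tau\ y\cap\tau\in R_{n,\tau}\}
\]
has at most $r_n$ elements, and that $R_{n,\tau}=\{y\cap\tau\colon y\in Y_n\}$.

Since each $Y_n$ is finite, flatness gives infinite sets $M_0\supseteq M_1\supseteq\cdots$ such that
\begin{equation}\label{E:thin}
\nu_n\Big(\bigcup_{m\in b}F_m(n)\cap\ang y\Big)\leq2r_n\quad\text{for }y\in Y_n\text{ and }b\subseteq M_n\text{ with }|b|\leq l.
\end{equation}
Recursively choose $0=\tau_0<\tau_1<\cdots$ and $m_0<m_1<\cdots$, with $m_i\in M_{\tau_i}$, so that the sets $G_i=F_{m_i}$ satisfy
\begin{align}
&(n,s)\in G_i,\ n<\tau_i\ \Rightarrow\ \max s\geq\tau_i\text{ and }s\cap\tau_i\in R_{n,\tau_i};\label{E:low}\\
&(n,s)\in G_i\ \Rightarrow\ n<\tau_{i+1}\text{ and }\max s<\tau_{i+1}.\label{E:up}
\end{align}

Fix $b\subseteq\omega$ with $|b|\leq l$, and fix $n$. Let $i_0$ be such that $\tau_{i_0}\leq n<\tau_{i_0+1}$. By \eqref{E:up}, $G_i(n)=\emptyset$ for $i<i_0$. The set $G_{i_0}(n)$ contributes at most $r_n$ to each of $w$ and $\nu_n$. So it is enough to bound $w(H)$ and $\nu_n(H)$ by $3r_n$, where
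\[
H=\bigcup\{G_i(n)\colon i\in b,\ i>i_0\}.
\]
Note that $n<\tau_i$, and hence $m_i\in M_n$, for all $i$ in this union.

Let $\tau_j\leq\tau<\tau_{j+1}$. The terms with $i<j$ have no traces at $\tau$, by \eqref{E:up}. The term with $i=j$ has at most $r_n$ traces. The traces of all terms with $i>j$ lie in $R_{n,\tau}$, by \eqref{E:low}. Thus $w(H)\leq2r_n$.

Let $C\subseteq H$ be a nonempty finite chain, and let its longest element $t$ lie in the term $G_j(n)$. By \eqref{E:low}, there is $y\in Y_n$ with $t\cap\tau_j=y\cap\tau_j$. By \eqref{E:low} and \eqref{E:up}, each $s\in C\setminus G_j(n)$ comes from a term with $i<j$, so $\max s<\tau_j$ and therefore $s\sqsubseteq y$. Now \eqref{E:thin} gives $\nu_n(C\setminus G_j(n))\leq2r_n$. Thus $\nu_n(C)\leq3r_n$, and so $\nu_n(H)\leq3r_n$.
\end{proof}

\section{A dichotomy for analytic P-ideals}

Here we prove the main theorem. By a {\bf tree} we mean a subset of $X\cup\{\emptyset\}$ closed under initial segments. Since $X\cup\{\emptyset\}$ is isomorphic to $\omega^{<\omega}$, there are well-founded trees of arbitrarily large countable rank. For a tree $S$, consider the chain submeasure
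\[
c_S(A)=\sup\{|C|\colon C\subseteq A\cap S\text{ is a finite chain}\}.
\]
Let $\varphi_S$ be $\varphi_{\bar\nu}$ with $\nu_n=c_S$ for all $n$, and let $\I_S=\Exh(\varphi_S)$. The map $S\mapsto\varphi_S$ is continuous.

\begin{lemma}\label{L:IS}
For each tree $S$, we have $\Z\leq_T\I_S$. If $S$ is well-founded, then $\I_S$ is density-like. If $S$ is ill-founded, then $\I_S\equiv_Tl_1$.
\end{lemma}

\begin{proof}
The set $X_k=\{s\in X\colon\max s=k\}$ has $2^k$ elements, and $c_S(A)\leq|A|=w(A)$ for $A\subseteq X_k$. So the restriction of $\I_S$ to $\bigcup_k\{2^k-1\}\times X_k$ is a copy of $\Z$, and its inclusion in $\I_S$ is a Tukey map.

If $S$ is well-founded, then $\ang y\cap S$ is finite for each $y$. In a sequence of pairwise disjoint subsets of $\ang y$, almost all terms miss $S$. So $c_S$ is $\omega$-flat along $y$, and Lemma~\ref{L:flat} applies.

Suppose $y$ is infinite and $\ang y\subseteq S$. The singletons $\{(n,s)\}$, for $s\in\ang y$, have submeasure $1/(n+1)$, and any $n+1$ of them have union of submeasure $1$. So $\varphi_S$ is not sequentially gradual, and Lemma~\ref{L:top}(ii) applies.
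\end{proof}

\begin{theorem}\label{T:dich}
Let $\J$ be an analytic P-ideal. Then either $\J\equiv_Tl_1$, or there is $\alpha<\omega_1$ such that $\I_S\not\leq_T\J$ for every well-founded tree $S$ of rank at least $\alpha$.

In particular, an analytic P-ideal that is Tukey above all density-like ideals is Tukey equivalent to $l_1$, and there is no Tukey largest density-like ideal.
\end{theorem}

\begin{proof}
If $\J$ is countably generated, then $\Z\not\leq_T\J$, and $\alpha=0$ works by Lemma~\ref{L:IS}. Otherwise, write $\J=\Exh(\psi)$ with $\psi\in\SM$. By Theorem~\ref{T:crit},
\[
W=\{S\colon\I_S\leq_T\J\}=\{S\colon\varphi_S\preceq\psi\},
\]
so $W$ is analytic. If $W$ contains an ill-founded tree, then $\J\equiv_Tl_1$ by Lemma~\ref{L:IS}. If not, we use the boundedness theorem \cite{Ke}: the ranks of the members of an analytic set of well-founded trees are bounded below $\omega_1$. This gives $\alpha$.

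The second assertion follows, since $\I_S$ is density-like for well-founded $S$, and no density-like ideal is equivalent to $l_1$ by Lemma~\ref{L:top}(ii).
\end{proof}

The theorem also applies to the finer classification of Solecki and Todorcevic described in \cite[Section~4]{survey}. For a sequence $(x_m)$ in $\J=\Exh(\psi)$ and $\eps>0$, consider the compact set
\[
K_\eps=\Big\{b\subseteq\omega\colon\psi\big(\bigcup_{m\in b}x_m\big)\leq\eps\Big\}.
\]
Its height is the index of its last nonempty Cantor--Bendixson derivative, or $\omega_1$ if $K_\eps$ is uncountable. The {\bf height} $\hgt(\J)$ is the least countable $\alpha$ for which there is $\eps$ such that, for every $\delta$, some sequence with $\psi(x_m)\leq\delta$ gives $K_\eps$ of height less than $\alpha$. If there is no such $\alpha$, then $\hgt(\J)=\omega_1$. Height $\omega$ characterizes the Tukey class of $l_1$, and height $\omega_1$ characterizes density-like ideals.

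\begin{corollary}
If $\J\not\equiv_Tl_1$ is an analytic P-ideal, then there is an analytic P-ideal $\J'$ with $\J<_T\J'<_Tl_1$ and $\hgt(\J')=\hgt(\J)$. If $\J$ is density-like, so is $\J'$.
\end{corollary}

\begin{proof}
Take a density-like $\I\not\leq_T\J$ and put $\J'=\J\oplus\I$. Then $\J<_T\J'$. By Lemma~\ref{L:top}(ii) and preservation under direct sums, $\J'<_Tl_1$, and $\J'$ is density-like if $\J$ is. Sequences in $\J$ are sequences in $\J'$, so $\hgt(\J')\leq\hgt(\J)$.

For the converse, fix $\eps$. If $\delta$ is small enough, every sequence in $\J'$ with terms of submeasure at most $\delta$ has a subsequence whose $\I$-parts have union of submeasure at most $\eps$. The set $K_\eps$ of the whole sequence then contains a copy of the set $K_\eps$ of the $\J$-parts of this subsequence. Hence $\hgt(\J')\geq\hgt(\J)$.
\end{proof}

Theorem~\ref{T:dich} suggests the following question about the basic orders of \cite{ST04}.

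\begin{question}
If an analytic basic order is Tukey above all density-like ideals, is it Tukey above $l_1$?
\end{question}

\section{Density-like ideals and the density zero ideal}

Theorem~\ref{T:dich} does not name a tree $S$ with $\I_S\not\leq_T\Z$. We show that the Schreier tree
\[
\Sch=\{\emptyset\}\cup\{s\in X\colon|s|\leq\min s\},
\]
which is well-founded, will do. A {\bf generalized density ideal} is an ideal $\Exh(\psi)$ such that $\psi(x)=\sup_k\psi(x\cap P_k)$ for some partition of $\omega$ into finite blocks $P_k$. One can take $\psi\in\SM$ here. The ideal $\Z$ is an example.

\begin{theorem}\label{T:Z}
The density-like ideal $\I_{\Sch}$ is not Tukey reducible to any generalized density ideal. In particular, $\Z<_T\I_{\Sch}$.
\end{theorem}

\begin{proof}
Let $\psi$ and $(P_k)$ be as above, and write $\varphi=\varphi_{\Sch}$. By Theorem~\ref{T:crit}(i), it suffices to derive a contradiction from a witness $h$ to $\varphi\preceq\psi$. Take $\delta$ as in (b) for $\eps=1$. By (a), there is an integer $k>1/\delta$ such that $\varphi(a)\leq1/k$ implies $\psi(h(a))\leq\delta/3$.

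Below, all sequences are increasing sequences of integers greater than $k+1$. For $p=(t_1,s_1,\dots,t_k,s_k)$, let
\[
a(p)=\{k-1\}\times\big\{\{k+1,s_1,\dots,s_{j-1},t_j\}\colon1\leq j\leq k\big\}.
\]
The $k$ sets listed here are pairwise incomparable. Their only possible trace at $\tau$ is $\{k+1,s_1,\dots,s_k\}\cap\tau$. Hence $\varphi(a(p))=1/k$.

Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. Put $z(p)=h(a(p))$ for $p$ of length $2k$. For shorter $p$, define by downward recursion
\[
z(p)=\lim_{m\to\mathcal U}z(p^\frown m),
\]
with the limit taken in $2^\omega$. By semicontinuity, $\psi(z(p))\leq\delta/3$ for all $p$. For a finite set $N$, call $m$ {\bf $N$-good} for $p$ if $z(p^\frown m)\cap N=z(p)\cap N$. The set of such $m$ is in $\mathcal U$.

We construct $p_j$ of length $2j$, $q_j$ of length $2k$, and finite unions of blocks $N_j$, starting with $p_0=\emptyset$ and $N_0=\emptyset$. At stage $j$, where $1\leq j\leq k$, good means $N_{j-1}$-good. Choose $t_j$ good for $p_{j-1}$, and then $s_j$ good for both $p_{j-1}$ and $p_{j-1}{}^\frown t_j$. Let $p_j=p_{j-1}{}^\frown t_j{}^\frown s_j$. Extend $p_{j-1}{}^\frown s_j$ by good steps to a sequence $q_j$ of length $2k$. Finally, choose $N_j\supseteq N_{j-1}\cup z(q_j)$.

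For $i<j$ we have $z(q_i)\subseteq N_{j-1}$, and for $i>j$ we have $z(q_i)\cap N_j=z(p_j)\cap N_j$. So, on each block contained in $N_j\setminus N_{j-1}$, the set $\bigcup_iz(q_i)$ is covered by $z(q_j)\cup z(p_j)$. It misses the blocks outside $N_k$. Therefore
\[
\psi\Big(\bigcup_{i=1}^kh(a(q_i))\Big)\leq2\delta/3.
\]
On the other hand, $a(q_j)$ contains the point $(k-1,\{k+1,s_1,\dots,s_j\})$. The second coordinates of these points form a chain of $k$ elements of $\Sch$. Thus $\varphi(\bigcup_ja(q_j))\geq1$, contrary to the choice of $\delta$.

The last assertion now follows from Lemma~\ref{L:IS}.
\end{proof}

\section{Cofinal families}

Neither the analytic P-ideals strictly below $l_1$ nor the density-like ideals have a largest element. We show that the two classes nevertheless differ when it comes to cofinal families.

\begin{theorem}\label{T:chain}
There is a $<_T$-increasing sequence $(\J_\alpha)_{\alpha<\omega_1}$ of analytic P-ideals strictly below $l_1$ such that every analytic P-ideal strictly below $l_1$ is Tukey reducible to some $\J_\alpha$.
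\end{theorem}

Let $\mathcal G$ be the set of pairs $(\varphi,(\eps_k)_{k\geq1})$, with $\varphi\in\SM$, such that, for all $k\geq1$, we have $0<\eps_{k+1}\leq\eps_k/2$, and $\varphi$ satisfies $\eps_{k+1}\to_l\eps_k$ for all finite $l$. The set $\mathcal G$ is coanalytic. By Lemma~\ref{L:top}(ii), its projection to $\SM$ consists of the $\varphi$ with $\Exh(\varphi)<_Tl_1$.

\begin{lemma}\label{L:bound}
If $\mathcal B\subseteq\mathcal G$ is analytic and nonempty, then there is an analytic P-ideal $\J<_Tl_1$ such that $\Exh(\varphi)\leq_T\J$ for all $(\varphi,(\eps_k))\in\mathcal B$.
\end{lemma}

\begin{proof}
Put $\eps_0=\infty$. With a pair in $\mathcal B$ associate the function
\[
\lambda\colon\Fin\to\omega\cup\{\infty\},\qquad\lambda(a)=\sup\{k\colon\varphi(a)\leq\eps_k\}.
\]
It is decreasing under inclusion, is infinite only at $\emptyset$, and satisfies
\begin{equation}\label{E:lam}
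\lambda(a\cup a')\geq\min(\lambda(a),\lambda(a'))-1.
\end{equation}
Give $\omega\cup\{\infty\}$ the discrete topology. The functions $\lambda$ form an analytic set, which is the projection of a closed set of pairs $(\lambda,u)$ with $u\in\omega^\omega$. The restrictions $(\lambda|\mathcal P(i),u|i)$ of these pairs form a countable pruned tree. Map $X\cup\{\emptyset\}$ onto it, sending the root to the root and the immediate successors of each node onto those of its image. This lists the functions $\lambda$ as $\lambda_y$, for infinite $y\subseteq\omega$, in such a way that $\lambda_y|\mathcal P(i)$ depends only on $y|i$.

For a finite chain $C$, let $d(C)=\bigcup_{s\in C}d_{|s|}$. If $C$ is nonempty, put
\[
\nu_n(C)=\max\big(1,\ 2n+1-\lambda_y(d(C))\big),
\]
where $y$ is any infinite set with $C\subseteq\ang y$. This does not depend on $y$, since $d_i\subseteq i$. Put $\nu_n(\emptyset)=0$, and extend $\nu_n$ to all subsets of $X$ by taking suprema over finite chains. By \eqref{E:lam}, a chain that is the union of two nonempty chains $C,C'$ has
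\[
\nu_n(C\cup C')\leq\max(\nu_n(C),\nu_n(C'))+1\leq\nu_n(C)+\nu_n(C').
\]
So $\nu_n$ is a chain submeasure.

We check that $\nu_n$ is $l$-flat along each infinite $y$, for each finite $l$. Let $C_m\subseteq\ang y$ be finite with $\nu_n(C_m)\leq r$. We may assume that $r$ is a positive integer. Then $\lambda_y(d(C_m))\geq k$, where $k=2n+1-r$. On some subsequence, each union $C$ of at most $l$ terms has $\lambda_y(d(C))\geq k-1$. This is trivial for $k\leq1$, and otherwise follows from $\eps_k\to_l\eps_{k-1}$ for a pair in $\mathcal B$ that gives $\lambda_y$. For such $C$, we get $\nu_n(C)\leq r+1\leq2r$. By Lemma~\ref{L:flat}, $\varphi_{\bar\nu}$ is sequentially gradual.

Now fix $(\varphi,(\eps_k))\in\mathcal B$, with associated function $\lambda_y$. For nonempty $a\in\Fin$, let
\[
h(a)=\{(n,\,y|\#a)\},\quad\text{where }n=\lfloor\lambda_y(a)/2\rfloor.
\]
Then $\varphi_{\bar\nu}(h(a))=1/(n+1)$, which gives (a). Suppose $H=\bigcup_{a\in\mathcal A}h(a)$ has $\varphi_{\bar\nu}(H)<\delta\leq1$. If the chain $H(n)$ is nonempty, then $1\leq\nu_n(H(n))<\delta(n+1)$. So $n+1>1/\delta$ and $\lambda_y(d(H(n)))\geq n+1$. As $\bigcup\mathcal A=\bigcup_nd(H(n))$, we obtain
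\[
\varphi\big(\bigcup\mathcal A\big)\leq\sum_{k>1/\delta}\eps_k,
\]
which gives (b). Thus $\varphi\preceq\varphi_{\bar\nu}$.

Let $\J=\Exh(\varphi_{\bar\nu})\oplus\Z$. The same $h$ works for the direct sum, which is not countably generated. The lemma follows from Theorem~\ref{T:crit}(ii) and Lemma~\ref{L:top}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:chain}]
Being coanalytic, $\mathcal G$ is the union of nonempty Borel sets $\mathcal G_\alpha$, $\alpha<\omega_1$; see \cite{Ke}. Suppose $\J_\beta$ is defined for $\beta<\alpha$. By Theorem~\ref{T:dich}, choose density-like ideals $\I_\beta\not\leq_T\J_\beta$. Add to $\mathcal G_\alpha$ countably many pairs from $\mathcal G$ representing all $\J_\beta$ and $\I_\beta$ with $\beta<\alpha$. Lemma~\ref{L:bound}, applied to the resulting set, gives $\J_\alpha$.
\end{proof}

We turn to density-like ideals. The use of $\mathbf{\Pi}^1_2$-completeness to rule out extremal objects follows Greb\'ik and Hru\v{s}\'ak \cite{GH}, who applied it to the Kat\v{e}tov order. The iterated unions in the proof are modeled on Tsirelson's construction \cite{Ts}.

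\begin{theorem}\label{T:pi}
The set $\mathrm{DL}$ of density-like submeasures is a complete $\mathbf{\Pi}^1_2$ subset of $\SM$. If $\mathcal C\subseteq\mathrm{DL}$ is $\mathbf{\Sigma}^1_2$, then some density-like ideal is not Tukey reducible to $\Exh(\psi)$ for any $\psi\in\mathcal C$.
\end{theorem}

In particular, the ideals $\I_S$ with $S$ well-founded are not cofinal among density-like ideals.

\begin{proof}
The second assertion follows from the first. Indeed, if it failed, Theorem~\ref{T:crit}(i) and Lemma~\ref{L:top}(i) would give $\mathrm{DL}=\{\varphi\colon\exists\psi\in\mathcal C\ \varphi\preceq\psi\}$, which is $\mathbf{\Sigma}^1_2$.

Counting quantifiers shows that $\mathrm{DL}$ is $\mathbf{\Pi}^1_2$. Let $P\subseteq2^\omega$ be any $\mathbf{\Pi}^1_2$ set. There is a set $R$ of triples, closed under simultaneous restriction, such that
\[
z\in P\iff\forall y\in[\omega]^\omega\ \exists u\in\omega^\omega\ \forall p\ \ (z|p,\,y|p,\,u|p)\in R.
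\]
Fix $z$. For chains $C,C'$, write $C<C'$ if every member of $C$ is shorter than every member of $C'$. Let $L_1$ consist of the chains with at most one element. Put a finite chain $C$ in $L_{j+1}$ if one of the following holds:
\begin{enumerate}
\item[(1)] $C$ is the union of two members of $L_j$;
\item[(2)] $C$ is the union of nonempty members $C_0<\dots<C_{p-1}$ of $L_j$, and there is $u\in\omega^p$ such that $u(i)<|s|$ for all $i<p$ and $s\in C_i$, and $(z|p,\,t|p,\,u)\in R$, where $t$ is the longest element of $C$.
\end{enumerate}
In (2), $t|p$ makes sense because $|t|\geq|C|\geq p$. The families $L_j$ increase and exhaust the finite chains. They are closed under subsets: in (2), discard the pieces that become empty and shorten $u$.

For a nonempty finite chain $C$, let $\nu_z(C)$ be the least $j$ with $C\in L_j$. Put $\nu_z(\emptyset)=0$ and extend by suprema over finite chains. By (1), $\nu_z$ is a chain submeasure. Let $\varphi_z$ be $\varphi_{\bar\nu}$ with $\nu_n=\nu_z$ for all $n$. The map $z\mapsto\varphi_z$ is continuous. We show that it reduces $P$ to $\mathrm{DL}$.

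Let $z\in P$, let $y$ be infinite, and take a witness $u\in\omega^\omega$ for $y$. A sequence of pairwise disjoint nonempty finite subsets of $\ang y$ with $\nu_z\leq j$ has a subsequence $C_0<C_1<\cdots$ with $u(i)<|s|$ for all $s\in C_i$. By (2), its union has $\nu_z\leq j+1\leq2j$. So $\nu_z$ is $\omega$-flat along $y$, and $\varphi_z\in\mathrm{DL}$ by Lemma~\ref{L:flat}.

Let $z\notin P$, and fix $y$ for which there is no witness $u$. We claim that, for each $j$, every infinite $D\subseteq\ang y$ has a finite subset outside $L_j$. This is clear for $j=1$. Assume it for $j$. Let $D=\{s_0,s_1,\dots\}$ be listed by increasing length, and suppose that $D_N=\{s_i\colon i<N\}$ is in $L_{j+1}$ for all $N$.

If (1) applies to infinitely many $D_N$, then by compactness $D$ is the union of two sets all of whose finite subsets are in $L_j$. One of the two is infinite, a contradiction. So (2) applies to infinitely many $D_N$. By the inductive assumption, there are $0=k_0<k_1<\cdots$ with $\{s_k\colon k_i\leq k<k_{i+1}\}\notin L_j$ for all $i$. In a decomposition of $D_N$ as in (2), the pieces are consecutive intervals, and none includes one of these sets. By induction on $i$, the piece $C_i$ starts at an index at most $k_i$, and therefore $N<k_p$. Thus $u(i)<|s_{k_i}|$ for all $i<p$, and $p\to\infty$ as $N\to\infty$. K\"onig's lemma now produces a witness $u\in\omega^\omega$ for $y$. This contradiction proves the claim.

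By the claim, $\nu_z(D)=\infty$ for all infinite $D\subseteq\ang y$. So the singletons $\{(n,s)\}$, for $s\in\ang y$, have submeasure $1/(n+1)$, while any infinitely many of them have union of infinite submeasure. Since $n$ is arbitrary, $\varphi_z\notin\mathrm{DL}$.
\end{proof}

\end{document}
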